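\documentclass[12pt,oneside]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bi}{\mathbf{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title[Weighted sampling, one draw at a time]{Weighted sampling without replacement,\\ one draw at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Hamou, Peres and Salez extended Hoeffding's comparison of sampling with and without replacement to weighted populations in which heavier items have larger values. This note gives a short proof of their theorem that needs no coupling. We show that making the last draw independent of the others increases the sample sum in the increasing convex order, and conclude by induction. The inductive step consists in pairing the terms of a finite sum. In a separate argument, we shorten the proof of their sub-Gaussian inequality for arbitrary weights, and obtain a smaller variance factor which does not depend on the weights.
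\end{abstract}

\maketitle

\section{Introduction}

Hoeffding \cite{hoeffding} proved that the sum of a uniform sample from a finite population is smaller, in the convex order, without replacement than with replacement. Tail bounds based on the Laplace transform can therefore be carried over from the independent case. Ben-Hamou, Peres and Salez \cite{bps} found the counterpart of this result for sampling with unequal probabilities. Our purpose is to derive their theorem directly from the definitions.

Give each item $i\in\{1,\dots,N\}$ a value $\nu(i)\in\R$ and a weight $\omega(i)>0$, the weights summing to $1$, and let $1\le n\le N$. The sample without replacement $(\I_1,\dots,\I_n)$ equals a given tuple $\bi=(i_1,\dots,i_n)$ of distinct items with probability
\begin{equation}\label{eq:p}
p(\bi)=\prod_{\ell=1}^n\frac{\omega(i_\ell)}{1-\omega(i_1)-\dots-\omega(i_{\ell-1})}\,.
\end{equation}
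The sample with replacement $(\J_1,\dots,\J_n)$ consists of independent draws with law $\omega$. The sums to be compared are
\[
X=\nu(\I_1)+\dots+\nu(\I_n)\qquad\text{and}\qquad Y=\nu(\J_1)+\dots+\nu(\J_n)\,,
\]
and the hypothesis is that, for all items $i$ and $j$,
\begin{equation}\label{eq:mono}
\omega(i)>\omega(j)\quad\Longrightarrow\quad\nu(i)\ge\nu(j)\,.
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{bps}}]\label{th:main}
Under \eqref{eq:mono}, every non-decreasing convex function $f\colon\R\to\R$ satisfies
\[
\EE[f(X)]\le\EE[f(Y)]\,.
\]
\end{theorem}

We also revisit the concentration inequality of \cite{bps}, which does not require \eqref{eq:mono}. Put $\Delta=\max_i\nu(i)-\min_i\nu(i)$. If $\Delta=0$ or $n=N$, then $X$ is constant, so we leave these cases aside.

\begin{theorem}\label{th:gauss}
Let $\Delta>0$ and $n<N$. For arbitrary weights and every $t>0$, both $\PP(X-\EE X>t)$ and $\PP(X-\EE X<-t)$ are at most $\exp(-t^2/(2v))$, where
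\[
v=2\Delta^2\min(n,N-n)\,.
\]
\end{theorem}

\section{Related work}

The only earlier proof of Theorem \ref{th:main} that we know is the one in \cite{bps}. It builds on the coupling devised by Luh and Pippenger \cite{lp} for uniform weights (see also \cite[Section 3.8]{han}). The sample without replacement is realized as the first $n$ distinct terms of an infinite i.i.d.\ sequence. An exchangeability argument reduces the conditional mean of $Y$, given the set of these $n$ items, to that of the first draw. A transposition argument shows that the conditional law of this draw favours heavy items. Chebyshev's sum inequality then gives $\EE[Y\mid X]\ge X$, and the conditional Jensen inequality finishes the proof.

Of these five steps we keep only the observation behind the third: the product \eqref{eq:p} is larger when the heavier of two items comes first. For adjacent positions, this observation already appears in Yu's refinement \cite{yu} of the results of Kochar and Korwar \cite{kk} on inclusion probabilities, which cover the case $f(x)=x$. We can drop the other four steps because we compare sums that differ in a single draw, and for these the difference of expectations is an explicit finite sum. The resulting inequality \eqref{eq:step} also says more than Theorem \ref{th:main}: each draw that is made independent, starting from the last, moves the sum up in the increasing convex order.

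Changing one summand at a time is Lindeberg's classical device. For uniform weights, schemes lying between sampling with and without replacement were studied by Karlin \cite{karlin}, whose test functions are defined by a two-point convexity inequality of the kind used below.

\begin{remark}[Equal weights]
If $\omega$ is constant, the coefficients $a$ and $b$ in \eqref{eq:pair} coincide, and the monotonicity of $f$ is never used. The same proof thus gives Hoeffding's theorem for all convex $f$.
\end{remark}

For uniform weights, a variance factor of order $\Delta^2\min(n,N-n)$ is due to Serfling \cite{serfling}, with a better constant than ours. For $\alpha=\min_i\omega(i)/\max_i\omega(i)<1$, Theorem 2 of \cite{bps} provides the variance factor
\[
\min\left(4\Delta^2n\,,\ \frac{1+4\alpha}{\alpha(1-\alpha)}\,\Delta^2N\Big(\frac{N-n}{N}\Big)^{\alpha}\right).
\]
This is at least $4\Delta^2\min(n,N-n)$, because $\alpha(1-\alpha)\le1/4$ and $u^\alpha\ge u$ on $[0,1]$. Theorem \ref{th:gauss} therefore implies that result. We follow \cite{bps} in using the entropy method, but apply it to the classical representation of the sample by $N$ exponential clocks (see \cite{gordon}) in place of an infinite sequence of draws. The third theorem of \cite{bps}, on P\'olya urns, concerns a different model and is not considered here.

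\subsection*{Organization}
Section \ref{sec:last} computes the effect of changing the last draw, and Section \ref{sec:main} deduces Theorem \ref{th:main}. These two sections use no outside result. Section \ref{sec:gauss}, which is independent of them, proves Theorem \ref{th:gauss}.

\section{The last draw}\label{sec:last}

Take the two samples to be independent, and write $X_k$ and $Y_k$ for the sums of their first $k$ values. Given $\I_1,\dots,\I_{n-1}$, the draw $\J_n$ repeats $\I_k$ with probability $\omega(\I_k)$, for each $k<n$. Conditioned on repeating none of them, it has the same law as $\I_n$. Hence, for any function $f$,
\[
\EE\big[f(X_{n-1}+\nu(\J_n))\big]
=\EE\Big[\sum_{k<n}\omega(\I_k)\,f(X_{n-1}+\nu(\I_k))+\Big(1-\sum_{k<n}\omega(\I_k)\Big)f(X_n)\Big].
\]
Subtracting $\EE[f(X_n)]$ and writing out the expectation, we get
\begin{equation}\label{eq:identity}
\EE\big[f(X_{n-1}+\nu(\J_n))\big]-\EE[f(X_n)]
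=\sum_{k<n}\sum_{\bi}p(\bi)\,\omega(i_k)\,\big[f(x+\delta)-f(x)\big],
\end{equation}
where $\bi$ runs over the $n$-tuples of distinct items, and where in each term
\[
x=\nu(i_1)+\dots+\nu(i_n)\qquad\text{and}\qquad\delta=\nu(i_k)-\nu(i_n)\,.
\]

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Let $f$ be non-decreasing and convex. Fix $k<n$ in \eqref{eq:identity}, and pair each tuple $\bi$ with the tuple $\bi'$ obtained by exchanging $i_k$ and $i_n$. The exchange preserves $x$ and changes the sign of $\delta$, so the pair contributes
\begin{equation}\label{eq:pair}
a\,\big[f(x+\delta)-f(x)\big]-b\,\big[f(x)-f(x-\delta)\big],
\end{equation}
with $a=p(\bi)\,\omega(i_k)$ and $b=p(\bi')\,\omega(i_n)$.

By \eqref{eq:mono}, we may name the two tuples so that $\omega(i_k)\ge\omega(i_n)$ and $\delta\ge0$ (if the two weights are equal, let the values decide). In \eqref{eq:p}, the numerators for $\bi$ and $\bi'$ have the same product, and each denominator for $\bi$ is at most the corresponding one for $\bi'$. Thus $p(\bi)\ge p(\bi')$, and so $a\ge b\ge0$. Since $f$ is convex and non-decreasing,
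\[
f(x+\delta)-f(x)\ \ge\ f(x)-f(x-\delta)\ \ge\ 0\,.
\]
Every contribution \eqref{eq:pair} is therefore non-negative, which proves
\begin{equation}\label{eq:step}
\EE[f(X_n)]\le\EE\big[f(X_{n-1}+\nu(\J_n))\big].
\end{equation}

The theorem now follows by induction on $n$, starting from $X_0=Y_0=0$. Indeed, $g(y)=\EE[f(y+\nu(\J_n))]$ is again non-decreasing and convex, so \eqref{eq:step} and the induction hypothesis for $g$ give
\[
\EE[f(X_n)]\le\EE[g(X_{n-1})]\le\EE[g(Y_{n-1})]=\EE[f(Y_n)]\,.
\]
\hfill\qedsymbol

\section{Proof of Theorem \ref{th:gauss}}\label{sec:gauss}

We use the standard modified logarithmic Sobolev inequality (\cite{massart}; see \cite[Theorem 6.6]{blm}), which reads as follows. Let $Z$ be a bounded measurable function of independent random variables $\xi_1,\dots,\xi_N$, and for each $i$ let $Z_i$ be a bounded measurable function of $(\xi_j)_{j\ne i}$. With $\phi(u)=e^u-u-1$, one has, for all $\lambda\in\R$,
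\begin{equation}\label{eq:lsi}
\lambda\EE\big[Ze^{\lambda Z}\big]-\EE\big[e^{\lambda Z}\big]\log\EE\big[e^{\lambda Z}\big]
\le\EE\Big[e^{\lambda Z}\sum_{i=1}^N\phi\big(\lambda(Z_i-Z)\big)\Big].
\end{equation}

Attach to the items independent exponential clocks $\xi_i$ with rates $\omega(i)$. By lack of memory, the first $n$ items to ring, taken in order, have law \eqref{eq:p}. Let $m=\min(n,N-n)$. If $n\le N/2$, let $Z$ be the total value of the first $m$ items to ring; otherwise, let it be the total value of the last $m$. Then $Z=X$ or $Z=\sum_i\nu(i)-X$, so it is enough to bound the two tails of $Z$. As we may replace $\nu$ by $-\nu$, we only treat the upper tail.

Define $Z_i$ in the same way as $Z$, with the same $m$, after deleting item $i$ from the population. This is possible since $m\le N-1$. If $i$ is not one of the $m$ items counted in $Z$, then $Z_i=Z$. If it is, then one other item takes its place, and $|Z_i-Z|\le\Delta$. Since $\phi(u)\le u^2$ for $|u|\le1$, the sum in \eqref{eq:lsi} is at most $m\Delta^2\lambda^2$ whenever $0<\lambda\le1/\Delta$.

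Set $\psi(\lambda)=\log\EE[e^{\lambda(Z-\EE Z)}]$. Following Herbst's argument, we divide \eqref{eq:lsi} by $\lambda^2\EE[e^{\lambda Z}]$ and find
\[
\frac{d}{d\lambda}\,\frac{\psi(\lambda)}{\lambda}\le m\Delta^2\qquad\text{for }0<\lambda\le1/\Delta\,.
\]
As $\psi(\lambda)/\lambda\to0$ when $\lambda\to0$, integration gives $\psi(\lambda)\le m\Delta^2\lambda^2$ in this range. The same bound holds for $\lambda>1/\Delta$, because $Z-\EE Z\le m\Delta$ implies $\psi(\lambda)\le m\Delta\lambda$. Markov's inequality with $\lambda=t/(2m\Delta^2)$ now yields
\[
\PP(Z-\EE Z>t)\le\exp\big(m\Delta^2\lambda^2-\lambda t\big)=\exp\Big(-\frac{t^2}{4m\Delta^2}\Big)=\exp\Big(-\frac{t^2}{2v}\Big).
\]
\hfill\qedsymbol

\end{document}
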